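\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}

\title[Independent chains of faces in simple polytopes]{Independent chains of faces in simple polytopes: Lockeberg's conjecture up to five chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \textit{$m$-chain} in a polytope is a sequence of $m$-dimensional faces in which consecutive members meet in a face of dimension $m-1$. Lockeberg conjectured a higher-dimensional form of Balinski's theorem: for every partition $d=d_1+\cdots+d_k$, any two vertices of a $d$-polytope are joined by chains of dimensions $d_1,\ldots,d_k$, no two of which have any other point in common.

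We prove that, in a simple $d$-polytope, such chains exist whenever $d_1+\cdots+d_k\le d-3(\max_i d_i+1)$. Consequently, for every simple polytope and every partition, all the conjectured chains but the five of largest dimension can be found. In particular, the maximum number of independent $m$-chains between two vertices always lies between $\floor{d/m}-5$ and $\floor{d/m}$.

For simple $d$-polytopes with $2^{o(d/\log d)}$ facets we also obtain chains of arbitrary prescribed dimensions with sum $(1-o(1))d$. The sum can never exceed $d$.
\end{abstract}

\maketitle

\section{Introduction}

A $d$-dimensional polytope, or \textit{$d$-polytope}, is \textit{simple} if each of its vertices lies in exactly $d$ facets. This paper is about joining two vertices of a simple polytope by many disjoint routes, where a route is made of faces of a prescribed dimension rather than of edges.

For routes made of edges, the basic result is Balinski's theorem \cite{Bal61} that the graph of a $d$-polytope is $d$-connected. Equivalently, any two vertices are joined by $d$ paths that share only their ends. Two classical problems ask how far this can be strengthened.

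The first is the problem of linkedness, in which each path has its own prescribed pair of ends. Larman and Mani \cite{LarMan70} showed that any $\floor{(d+1)/3}$ disjoint pairs of vertices in a $d$-polytope can be joined by disjoint paths. Werner and Wotzlaw \cite{WerWot11} raised this to $\floor{(d+2)/3}$, and examples of Gallivan \cite{Gal85} rule out $\floor{d/2}$. For cubical polytopes of dimension $d\ne3$, Bui, Pineda-Villavicencio and Ugon \cite{BPU21,BPU20} obtained the optimal value $\floor{(d+1)/2}$.

The second problem keeps the two ends and thickens the paths. For $m\ge1$, an \textit{$m$-chain} in a polytope is a sequence $F_1,\ldots,F_p$ of $m$-faces such that $F_i\cap F_{i+1}$ is an $(m-1)$-face for each $i\in[1,p-1]$; here $[x,y]$ is the set of integers from $x$ to $y$. It is an \textit{$a-b$ chain} if $a\in F_1$ and $b\in F_p$. Two $a-b$ chains are \textit{independent} if $a$ and $b$ are the only points that lie in a member of each. We say that a polytope is \textit{$(d_1,\ldots,d_k)$-connected} if any two distinct vertices $a$ and $b$ are joined by $k$ pairwise independent $a-b$ chains, the $i$th being a $d_i$-chain. Throughout, the $d_i$ are positive integers. The following conjecture is recorded in Kalai's survey \cite{Kal04}.

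\begin{conjecture}[Lockeberg]\label{conj:lockeberg}
If $d_1+\cdots+d_k=d$, then every $d$-polytope is $(d_1,\ldots,d_k)$-connected.
\end{conjecture}

Simple polytopes are extremal for this conjecture. A vertex of a simple $d$-polytope is incident with $d$ edges, and a $d_i$-chain starting there contains at least $d_i$ of them. Hence the sum $d_1+\cdots+d_k$ can never exceed $d$.

The case $d_1=\cdots=d_k=1$ is Balinski's theorem. Its higher-dimensional analogues by Sallee \cite{Sal67}, Athanasiadis \cite{Ath09}, and Hathcock and Yu \cite{HatYu20} measure the connectivity of graphs and hypergraphs whose nodes are faces. Disjoint paths in such structures use different faces, but they may well share vertices. The difficulty in Conjecture~\ref{conj:lockeberg} is that Menger's theorem is of no use: two paths through a common vertex can exchange their tails, whereas two chains through a common vertex cannot. We are not aware of a published result that provides even two independent $2$-chains in every simple polytope of large dimension.

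Our main theorem gives the conjecture for simple polytopes with a loss that depends only on the largest part, and not on the dimension, the number of chains or the size of the polytope.

\begin{theorem}[Independent chains in simple polytopes]\label{thm:main}
Let $m:=\max_i d_i$. If
\[
d_1+\cdots+d_k\le d-3(m+1),
\]
then every simple $d$-polytope is $(d_1,\ldots,d_k)$-connected.
\end{theorem}

\begin{corollary}\label{cor:five}
Let $P$ be a simple $d$-polytope.
\begin{enumerate}[{\rm (i)}]
\item If $d=d_1+\cdots+d_k$ with $d_1\ge\cdots\ge d_k$ and $k\ge6$, then $P$ is $(d_6,\ldots,d_k)$-connected.
\item For every $m\ge1$, the maximum number of pairwise independent $m$-chains between two vertices of $P$ is at least $\floor{d/m}-5$ and at most $\floor{d/m}$.
\item If $k\ge2$ and $d_1+\cdots+d_k\le d/4$, then $P$ is $(d_1,\ldots,d_k)$-connected.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} is asymptotically best possible when all the parts are $o(d)$. Our second theorem is asymptotically best possible for parts of every size, for instance for two chains of dimension close to $d/2$. It requires the number of facets to be subexponential in $d$.

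\begin{theorem}[Chains of large dimension]\label{thm:large}
Let $0<\varepsilon<1$ and $d\ge2$, and let $P$ be a simple $d$-polytope with $n$ facets, where
\[
(\ln n)(\log_2 d)\le 10^{-5}\varepsilon^4 d.
\]
If $d_1+\cdots+d_k\le(1-\varepsilon)d$, then $P$ is $(d_1,\ldots,d_k)$-connected.
\end{theorem}

These results do not settle Conjecture~\ref{conj:lockeberg}: we do not reach the exact sum $d$, and we do not treat nonsimple polytopes.

Our method is to build all the chains at once, alongside a single $a-b$ path. At each vertex of the path, the $i$th chain holds $d_i$ of the $d$ facets through that vertex, and these determine a $d_i$-face that the chain follows. When the path leaves a facet held by a chain, the chain takes another one. The obstacle is that a path may be forced to return to facets that it has left, as Santos's counterexample to the Hirsch conjecture shows \cite{San12}. We overcome it by handing out only facets in which the path has stayed for some time. To control the remaining facets we use distance layers, an idea from the diameter bounds of Larman \cite{Lar70} and Barnette \cite{Bar74}; our layers come from faces of small dimension. The step that moves a chain across an edge plays the part that the projection between opposite facets of a cube plays in \cite{BPU20}.

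Our terminology for polytopes is that of \cite{Zie95}. We identify a vertex with the $0$-face that it forms.

\section{Faces and paths in simple polytopes}\label{sec:faces}

This section provides the two geometric ingredients of the proofs: a way of moving a chain across an edge, and a path that leaves few facets within any three consecutive layers.

Let $P$ be a simple $d$-polytope. For a vertex $v$, let $\F(v)$ be the set of the $d$ facets containing $v$. For $A\subseteq\F(v)$, let
\[
P(v,A):=\bigcap_{J\in\F(v)\setminus A}J,
\]
where the empty intersection is $P$.

\begin{remark}\label{rmk:simple}
We use the following standard facts freely; see \cite[Sec.~2.5]{Zie95}.
\begin{enumerate}[{\rm (i)}]
\item The map $A\mapsto P(v,A)$ is an isomorphism from the lattice of subsets of $\F(v)$ to the lattice of faces containing $v$. The face $P(v,A)$ has dimension $|A|$, and the facets containing it are exactly those in $\F(v)\setminus A$.
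\item Every nonempty face of $P$ is simple, and no point lies in more than $d$ facets.
\item The smallest face containing two vertices $u$ and $v$ has dimension $|\F(u)\setminus\F(v)|$. In particular, if $uv$ is an edge, exactly one facet contains $u$ but not $v$.
\end{enumerate}
\end{remark}

The first lemma is well known, and we include its short proof.

\begin{lemma}\label{lem:antistar}
Let $u$ be a vertex of an $(r+1)$-polytope $Q$ with $r\ge1$. Any two facets of $Q$ that miss $u$ are the first and last members of an $r$-chain of facets that miss $u$.
\end{lemma}

\begin{proof}
By duality, we must show that the vertices outside a facet of a polytope induce a connected graph. Take an affine function that vanishes on the facet and is positive on the other vertices. From each of those vertices, an increasing path leads to the face on which the function is maximal, and the graph of that face is connected.
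\end{proof}

\begin{lemma}[Crossing an edge]\label{lem:crossing}
Let $uv$ be an edge of a simple $(r+1)$-polytope $Q$ with $r\ge1$. Consider the following faces:
\begin{itemize}
\item $F$, a facet of $Q$ containing $u$;
\item $\sigma$, a facet of $F$ missing $u$; and
\item $F'$, the facet of $Q$ that contains $v$ but not $u$.
\end{itemize}
Then there are a facet $\sigma'$ of $F'$ missing $v$ and a possibly empty $r$-chain $J_1,\ldots,J_p$ in $Q$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item If the chain is empty, then $\sigma'=\sigma$; otherwise $\sigma\subset J_1$ and $\sigma'\subset J_p$.
\item No member of the chain contains $u$.
\item If $v\notin F$, then no member of the chain contains $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the facet of $Q$ other than $F$ that contains the ridge $\sigma$. Since $F\cap J=\sigma$, the facet $J$ misses $u$.

\textbf{Suppose that $J\ne F'$.} By Lemma~\ref{lem:antistar} there is a chain $J=J_1,\ldots,J_p,J_{p+1}=F'$ of facets missing $u$, and we may assume that $F'$ occurs only at the end. As $F'$ is the only facet that contains $v$ and misses $u$, none of $J_1,\ldots,J_p$ contains $v$. These facets and $\sigma':=J_p\cap F'$ are as required.

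\textbf{Suppose that $J=F'$.} If $v\notin\sigma$, take the empty chain and $\sigma':=\sigma$. If $v\in\sigma$, then $v\in F$, so (iii) asks for nothing. In this case take the chain with the single member $F'$, and let $\sigma'$ be any facet of $F'$ missing $v$.
\end{proof}

We turn to the path. Given a path $v_0\ldots v_L$ in the graph of $P$ and $t\in[0,L-1]$, we call the edge $v_tv_{t+1}$ \textit{step $t$}. The \textit{exit facet} $E_t$ is the facet that contains $v_t$ but not $v_{t+1}$. Thus step $t$ is the face $P(v_t,\{E_t\})$.

\begin{lemma}[Layered path]\label{lem:layers}
Let $a$ and $b$ be distinct vertices of a simple $d$-polytope $P$, and let $R\ge1$ be an integer. There are a path $v_0\ldots v_L$ from $a$ to $b$ and a nondecreasing function $\ell\colon[0,L-1]\to\mathbb{Z}$ such that the following assertions hold.
\begin{enumerate}[{\rm (i)}]
\item If $\ell(t)-\ell(s)\ge3$, then every face of dimension at most $R$ containing $v_{s+1}$ is disjoint from every face of dimension at most $R$ containing $v_{t+1}$.
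\item For each $t\in[0,L-1]$, at least $d-3R$ facets of $P$ contain all the steps $s\le t$ with $\ell(s)\ge\ell(t)-2$.
\item If the graphs of $P$ and of all its faces have diameter at most $\Delta$, then $L\le\Delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form an auxiliary graph on the vertices of $P$ by joining two vertices whenever they lie in a common face of dimension at most $R$. It contains the graph of $P$. Let $\lambda(v)$ be the distance from $a$ to $v$ in the auxiliary graph. On the vertices of a face of dimension at most $R$, the values of $\lambda$ differ by at most one.

We build the path backwards from $x_h:=b$, where $h:=\lambda(b)$. Suppose that we have reached a vertex $x_j$ with $\lambda(x_j)=j\ge1$. Choose a face $\Phi_j$ of dimension at most $R$ that contains $x_j$ and a vertex of value $j-1$. Every vertex of $\Phi_j$ has value $j-1$ or $j$. Follow a shortest path in the graph of $\Phi_j$ from $x_j$ to the vertices of value $j-1$, and call its last vertex $x_{j-1}$. All its other vertices have value $j$. The process ends at $x_0=a$.

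These $h$ paths together form a path $v_0\ldots v_L$ from $a$ to $b$. Put $\ell(t):=\lambda(v_{t+1})$. Then $\ell$ is nondecreasing, and step $t$ lies in $\Phi_{\ell(t)}$.

If two faces as in (i) met, they would share a vertex, giving $\lambda(v_{t+1})\le\lambda(v_{s+1})+2$. This proves (i).

For (ii), let $j:=\ell(t)$. The steps in question lie in $\Phi_j\cup\Phi_{j-1}\cup\Phi_{j-2}$, where terms of index below one are omitted. At least $d-R$ facets contain $\Phi_j$. If $j\ge2$, all of these contain the vertex $x_{j-1}$ of $\Phi_{j-1}$, and at most $R$ facets through $x_{j-1}$ fail to contain $\Phi_{j-1}$. So at least $d-2R$ facets contain $\Phi_j\cup\Phi_{j-1}$. If $j\ge3$, the same argument at $x_{j-2}$ discards at most $R$ further facets.

Finally, $h\le\Delta$ and each of the $h$ paths has length at most $\Delta$, which gives (iii).
\end{proof}

\begin{definition}[Settled facets]\label{def:settled}
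For a path as in Lemma~\ref{lem:layers}, a facet of $P$ is \textit{settled at step $t$} if it contains all the steps $s\le t$ with $\ell(s)\ge\ell(t)-2$. We write $\St(t)$ for the set of these facets.
\end{definition}

A facet that contains $v_t$ and differs from $E_t$ contains step $t$. Together with Lemma~\ref{lem:layers}(ii) and the monotonicity of $\ell$, this gives
\begin{equation}\label{eq:settled}
|\St(t)|\ge d-3R,\qquad \St(t)\subseteq\F(v_t)\setminus\{E_t\},\qquad \St(t-1)\setminus\{E_t\}\subseteq\St(t),
\end{equation}
the last inclusion holding for $t\ge1$.

\section{Independent chains in simple polytopes}\label{sec:main}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:five}. The proof rests on Lemma~\ref{lem:transport}, which reduces the construction of chains to an allocation of facets along a path. We first define these allocations. Throughout, $P$ is a simple $d$-polytope and $v_0\ldots v_L$ is a path between distinct vertices $a=v_0$ and $b=v_L$.

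\begin{definition}[Schedule]\label{def:schedule}
A \textit{schedule of type $(d_1,\ldots,d_k)$} on the path consists of sets $A_i(t)\subseteq\F(v_t)$, for $i\in[1,k]$ and $t\in[0,L]$, such that
\begin{enumerate}[{\rm (i)}]
\item for each $t$, the sets $A_1(t),\ldots,A_k(t)$ are pairwise disjoint and $|A_i(t)|=d_i$; and
\item $A_i(t)\setminus\{E_t\}\subseteq A_i(t+1)\subseteq\F(v_t)\setminus\{E_t\}$ for all $i$ and all $t\in[0,L-1]$.
\end{enumerate}
The \textit{carrier} of $i$ at step $t$ is the $(d_i+1)$-face
\[
Q_i(t):=P\bigl(v_t,\,A_i(t+1)\cup\{E_t\}\bigr).
\]
The schedule is \textit{separating} if, whenever $i\ne j$, $s<t$ and $Q_i(s)\cap Q_j(t)\ne\emptyset$,
\begin{equation}\label{eq:separating}
\text{every facet in $A_j(t)\cup A_j(t+1)$ contains $Q_i(s)$.}
\end{equation}
\end{definition}

In words, the set $A_i$ changes only when the path leaves one of its facets, and that facet is then replaced by one containing the current step. Each carrier $Q_i(t)$ contains step $t$.

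\begin{lemma}\label{lem:transport}
If an $a-b$ path has a separating schedule of type $(d_1,\ldots,d_k)$, then there are $k$ pairwise independent $a-b$ chains, the $i$th being a $d_i$-chain.
\end{lemma}

The proof of Lemma~\ref{lem:transport} is given in Subsection~\ref{subsec:transport}. We first show that a schedule made of settled facets satisfies \eqref{eq:separating} for all nearby steps. For use in Section~\ref{sec:large}, we allow each index $i$ to be restricted to a set $\C_i$ of facets, its \textit{palette}.

\begin{lemma}\label{lem:schedule}
Let the path and the function $\ell$ be as in Lemma~\ref{lem:layers}. Let $\C_1,\ldots,\C_k$ be sets of facets of $P$, any two of which are equal or disjoint. Suppose that
\begin{equation}\label{eq:supply}
|\St(t)\cap\C_i|\ge\sum_{j:\ \C_j=\C_i}d_j\qquad\text{for all $i\in[1,k]$ and $t\in[0,L-1]$.}
\end{equation}
Then there is a schedule of type $(d_1,\ldots,d_k)$, with $A_i(t)\subseteq\C_i$ for all $i$ and $t$, such that \eqref{eq:separating} holds whenever $i\ne j$, $s<t$ and $\ell(t)-\ell(s)\le2$.
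\end{lemma}

\begin{proof}
We construct the schedule so that
\begin{equation}\label{eq:invariant}
A_i(t+1)\subseteq\St(t)\cap\C_i\qquad\text{for all $i\in[1,k]$ and $t\in[0,L-1]$.}
\end{equation}
By \eqref{eq:supply}, we can choose pairwise disjoint sets $A_i(0)=A_i(1)\subseteq\St(0)\cap\C_i$ of sizes $d_i$.

Let $t\ge1$, and suppose that the sets $A_i(t)$ have been chosen. By \eqref{eq:settled}, all their members other than $E_t$ belong to $\St(t)$. For each $i$ with $E_t\notin A_i(t)$, put $A_i(t+1):=A_i(t)$. At most one index $i$ has $E_t\in A_i(t)$. For that index, since $E_t\notin\St(t)$, condition \eqref{eq:supply} leaves a facet of $\St(t)\cap\C_i$ that belongs to none of the sets $A_j(t)$. We obtain $A_i(t+1)$ by substituting this facet for $E_t$. The result is a schedule satisfying \eqref{eq:invariant}.

Now let $i\ne j$, $s<t$ and $\ell(t)-\ell(s)\le2$. Take a facet $J\in A_j(r+1)$, where $r\in\{t-1,t\}$. Then $J\in\St(r)$. Since $s\le r$ and $\ell(s)\ge\ell(r)-2$, the facet $J$ contains all the steps from $s$ to $r$. Thus $J\in\F(v_s)$, and $J$ is none of $E_s,\ldots,E_r$.

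If $J$ belonged to $A_i(s+1)$, then Definition~\ref{def:schedule}(ii) would keep it in $A_i(r+1)$, which is disjoint from $A_j(r+1)$. Hence
\[
J\in\F(v_s)\setminus\bigl(A_i(s+1)\cup\{E_s\}\bigr),
\]
which says that $J$ contains $Q_i(s)$.
\end{proof}

With Lemma~\ref{lem:transport} taken for granted, the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main} (Independent chains in simple polytopes)]
Let $a$ and $b$ be distinct vertices of a simple $d$-polytope $P$, and apply Lemma~\ref{lem:layers} with $R:=m+1$. Let every palette be the set of all facets of $P$. Condition \eqref{eq:supply} holds because
\[
|\St(t)|\ge d-3(m+1)\ge d_1+\cdots+d_k.
\]
Take the schedule given by Lemma~\ref{lem:schedule}.

Suppose that $Q_i(s)$ meets $Q_j(t)$, where $i\ne j$ and $s<t$. These faces have dimension at most $R$, and they contain $v_{s+1}$ and $v_{t+1}$, respectively. By Lemma~\ref{lem:layers}(i) we have $\ell(t)-\ell(s)\le2$, and so \eqref{eq:separating} holds. The schedule is therefore separating, and Lemma~\ref{lem:transport} provides the chains.
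\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
For (i), the case $d_6=1$ follows from Balinski's theorem. If $d_6\ge2$, then $d_1+\cdots+d_5\ge5d_6\ge3(d_6+1)$, and Theorem~\ref{thm:main} applies to $d_6,\ldots,d_k$.

The upper bound in (ii) was explained after Conjecture~\ref{conj:lockeberg}. The lower bound follows from Balinski's theorem if $m=1$. If $m\ge2$, it follows from Theorem~\ref{thm:main}, since $m(\floor{d/m}-5)\le d-5m\le d-3(m+1)$.

For (iii), the assumption $k\ge2$ gives $\max_i d_i+1\le d_1+\cdots+d_k\le d/4$, so the hypothesis of Theorem~\ref{thm:main} holds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transport}}\label{subsec:transport}

For $i\in[1,k]$ and $t\in[0,L]$, define the $d_i$-face
\[
F_i(t):=P\bigl(v_t,A_i(t)\bigr).
\]
All of $F_1(t),\ldots,F_k(t)$ contain $v_t$, so the chains cannot simply be made of these faces. Instead, the $i$th chain passes through a facet of $F_i(t)$ that misses $v_t$.

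\begin{remark}\label{rmk:carrier}
Let $t\in[0,L-1]$.
\begin{enumerate}[{\rm (i)}]
\item As $A_i(t)\subset A_i(t+1)\cup\{E_t\}$, the face $F_i(t)$ is a facet of $Q_i(t)$ containing $v_t$. It contains $v_{t+1}$ if and only if $E_t\in A_i(t)$.
\item Let $E'_t$ be the facet of $P$ that contains $v_{t+1}$ but not $v_t$. Then $\F(v_t)\setminus\{E_t\}=\F(v_{t+1})\setminus\{E'_t\}$, and so
\[
Q_i(t)=P\bigl(v_{t+1},\,A_i(t+1)\cup\{E'_t\}\bigr).
\]
Hence $F_i(t+1)=Q_i(t)\cap E'_t$ is the facet of $Q_i(t)$ that contains $v_{t+1}$ but not $v_t$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
\textbf{We first construct the chains.} Fix $i$. By induction on $t\in[0,L]$, we build a $d_i$-chain starting with $F_i(0)$, together with a facet $\sigma(t)$ of $F_i(t)$ that misses $v_t$ and lies in the current last member of the chain.

For $t=0$ the chain consists of $F_i(0)$, and $\sigma(0)$ is any facet of $F_i(0)$ missing $a$. To pass from $t$ to $t+1$, apply Lemma~\ref{lem:crossing} to the edge $v_tv_{t+1}$ of the simple polytope $Q_i(t)$, with
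\[
F=F_i(t),\qquad \sigma=\sigma(t),\qquad F'=F_i(t+1);
\]
this is legitimate by Remark~\ref{rmk:carrier}. Append the resulting faces $J_1,\ldots,J_p$ to the chain, and put $\sigma(t+1):=\sigma'$. After reaching $t=L$, append $F_i(L)$.

At each junction, the old last member and the first new member are $d_i$-faces containing the $(d_i-1)$-face $\sigma(t)$. They either meet exactly in $\sigma(t)$ or coincide, in which case we list the face only once. We have thus built a $d_i$-chain from $a$ to $b$.

Give each member of this chain a \textit{time}: the first member $F_i(0)$ has time $0$, the faces appended in passing from $t$ to $t+1$ have time $t$, and the face $F_i(L)$ appended at the end has time $L-1$. By Lemma~\ref{lem:crossing} and Remark~\ref{rmk:carrier}, a member $X$ of time $t$ has the following properties.
\begin{enumerate}[{\rm (a)}]
\item $X\subseteq Q_i(t)$.
\item If $v_t\in X$, then $t=0$ and $X=F_i(0)$.
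\item If $v_{t+1}\in X$, then $E_t\in A_i(t)$ or $v_{t+1}=b$.
\end{enumerate}

\textbf{We now show that the chains are independent.} Let $i\ne j$. Let $X$ be a member of the $i$th chain of time $s$, and let $Y$ be a member of the $j$th chain of time $t$. Suppose that $X\cap Y\ne\emptyset$ and, by symmetry, that $s\le t$. We must show that $X\cap Y$ is $\{a\}$ or $\{b\}$.

Every facet in $A_j(t+1)$ contains $Q_i(s)$, and hence $X$. For $s<t$ this holds because the carriers meet, by (a), and the schedule is separating. For $s=t$ it holds because $A_j(t+1)$ is a subset of $\F(v_t)$ disjoint from $A_i(t+1)\cup\{E_t\}$. On the other hand, by (a), every facet in $\F(v_t)\setminus(A_j(t+1)\cup\{E_t\})$ contains $Y$. Therefore $X\cap Y$ lies in all the facets of $\F(v_t)\setminus\{E_t\}$. In other words,
\[
\text{$X\cap Y$ is a nonempty face of the edge $v_tv_{t+1}$.}
\]

Suppose that $v_t\in X\cap Y$. By (b) applied to $Y$, we have $t=0$ and $Y=F_j(0)$. Then $s=0$ too, and (b) gives $X=F_i(0)$. Since $A_i(0)$ and $A_j(0)$ are disjoint, $X\cap Y=P(a,\emptyset)=\{a\}$.

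Otherwise $X\cap Y=\{v_{t+1}\}$. Assume for a contradiction that $v_{t+1}\ne b$. By (c) applied to $Y$, we have $E_t\in A_j(t)$. If $s=t$, then (c) applied to $X$ gives $E_t\in A_i(t)$, although $A_i(t)$ and $A_j(t)$ are disjoint. If $s<t$, then \eqref{eq:separating} gives $v_{t+1}\in X\subseteq Q_i(s)\subseteq E_t$, contrary to the definition of the exit facet. Hence $X\cap Y=\{b\}$, and the lemma is proved.
\end{proof}

\section{Chains of large dimension}\label{sec:large}

In the proof of Theorem~\ref{thm:main}, carriers at distant steps are disjoint because their dimension is at most $R$. For larger carriers we use a different reason: together they lie in more than $d$ facets. We arrange this by choosing the palettes at random, with the help of two known results.

\begin{proposition}[Kalai and Kleitman \cite{KalKle92}]\label{prop:diameter}
The graph of a $d$-polytope with $n$ facets has diameter at most $n^{\log_2d+2}$.
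\end{proposition}

\begin{proposition}[Hoeffding \cite{Hoe63}]\label{prop:hoeffding}
Let $Z$ be a sum of $N$ independent random variables with values in $\{0,1\}$, and let $x>0$. Each of the events $Z\ge\mathbb{E}Z+x$ and $Z\le\mathbb{E}Z-x$ has probability at most $\exp(-2x^2/N)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:large} (Chains of large dimension)]
As $n\ge3$ and $d\ge2$, the hypothesis implies that $\varepsilon^4d\ge10^5$. Put $R:=\floor{\varepsilon d/12}$, so that $R\ge\varepsilon d/13$. Let $a$ and $b$ be distinct vertices of $P$, and take the path of Lemma~\ref{lem:layers}. Every face of $P$ has at most $n$ facets. So Lemma~\ref{lem:layers}(iii), Proposition~\ref{prop:diameter} and \eqref{eq:settled} give
\begin{equation}\label{eq:length}
L\le n^{2\log_2d+4}\qquad\text{and}\qquad(1-\varepsilon/4)d\le|\St(t)|\le d.
\end{equation}

Divide $[1,k]$ into \textit{classes}: each index $i$ with $d_i\ge R$ forms a class by itself, and the remaining indices, if any, form one further class. The number $q$ of classes satisfies $q\le1+d/R\le14/\varepsilon$. For a class $c$, put
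\[
w_c:=\sum_{i\in c}d_i\qquad\text{and}\qquad p_c:=\frac{w_c+\varepsilon^2d/100}{(1-\varepsilon/4)d}.
\]
Then
\begin{equation}\label{eq:probabilities}
\sum_cp_c\le\frac{1-\varepsilon+14\varepsilon/100}{1-\varepsilon/4}\le1-\frac{\varepsilon}{2}.
\end{equation}
Independently for each facet of $P$, give it the colour $c$ with probability $p_c$, and leave it uncoloured with the remaining probability.

\textbf{We first show that some colouring avoids two kinds of bad events.}

An event of the first kind is that, for a step $t$ and a class $c$, fewer than $w_c$ facets of $\St(t)$ have colour $c$. By \eqref{eq:length}, the expected number of such facets is at least $w_c+\varepsilon^2d/100$. By Proposition~\ref{prop:hoeffding}, the event has probability at most $\exp(-\varepsilon^4d/5000)$.

For the second kind, take steps $s$ and $t$ with $\ell(t)-\ell(s)\ge3$, and take distinct classes $c$ and $c'$. Put
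\[
D:=\F(v_{s+1})\setminus\F(v_{t+1}),\qquad D':=\F(v_{t+1})\setminus\F(v_{s+1}),\qquad\delta:=|D|=|D'|.
\]
By Lemma~\ref{lem:layers}(i), no face of dimension at most $R$ contains both $v_{s+1}$ and $v_{t+1}$. Hence $\delta>R$ by Remark~\ref{rmk:simple}(iii). Let $Z$ be the number of facets of colour $c$ in $D$ plus the number of facets of colour $c'$ in $D'$. The bad event is that $Z\ge\delta-2$.

The variable $Z$ is a sum of $2\delta$ independent indicators, and $\mathbb{E}Z=(p_c+p_{c'})\delta\le(1-\varepsilon/2)\delta$ by \eqref{eq:probabilities}. Since $\varepsilon\delta/4\ge\varepsilon^2d/52\ge2$, the bad event implies that $Z\ge\mathbb{E}Z+\varepsilon\delta/4$. Its probability is therefore at most
\[
\exp(-\varepsilon^2\delta/16)\le\exp(-\varepsilon^3d/208)\le\exp(-\varepsilon^4d/5000).
\]

As $q\le k<n$, the number of bad events is at most
\[
qL+q^2L^2\le n^3L^2\le n^{4\log_2d+11}\le n^{15\log_2d}\le\exp\bigl(15\cdot10^{-5}\varepsilon^4d\bigr).
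\]
This is less than $\exp(\varepsilon^4d/5000)$, so we can fix a colouring for which no bad event occurs.

\textbf{We now derive a separating schedule from this colouring.} Let the palette $\C_i$ consist of the facets whose colour is the class of $i$. Condition \eqref{eq:supply} holds because no event of the first kind occurs. Take the schedule given by Lemma~\ref{lem:schedule}. To see that it is separating, it suffices to show that $Q_i(s)\cap Q_j(t)=\emptyset$ whenever $i\ne j$ and $\ell(t)-\ell(s)\ge3$.

If $i$ and $j$ are in the same class, then $d_i,d_j<R$. Both carriers have dimension at most $R$, and they are disjoint by Lemma~\ref{lem:layers}(i).

Suppose that $i$ and $j$ are in distinct classes $c$ and $c'$, and define $\delta$ and $Z$ as above. Let $U$ be the set of facets in $\F(v_{s+1})$ that do not have colour $c$, and let $U'$ be the set of facets in $\F(v_{t+1})$ that do not have colour $c'$. Since $c\ne c'$, each of the $d-\delta$ facets containing both $v_{s+1}$ and $v_{t+1}$ belongs to $U\cup U'$. As $Z\le\delta-3$, we get
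\[
|U\cup U'|=(d-\delta)+(2\delta-Z)\ge d+3.
\]
By Remark~\ref{rmk:carrier}(ii), the carrier $Q_i(s)$ lies in every facet of $U\setminus\{E'_s\}$, and $Q_j(t)$ lies in every facet of $U'\setminus\{E'_t\}$. A common point of the two carriers would thus lie in at least $d+1$ facets, which is impossible in a simple $d$-polytope.

Hence the schedule is separating, and Lemma~\ref{lem:transport} gives the required chains.
\end{proof}

\end{document}
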